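\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ql}{\overline{\mathbf{Q}}_\ell}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hk}{Hk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Mant}{Mant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cInd}{cInd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hs}{hs}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\inv}{inv}

\title{A short proof of the Hansen--Kaletha--Weinstein theorem\\ on local shtuka spaces}
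\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hansen, Kaletha and Weinstein proved Kottwitz's conjecture for basic local shtuka spaces, up to the Weil group action and a non-elliptic error term. We give a shorter proof of their theorem, in the same generality. We let the Hecke operator act on test functions instead of representations, and find its effect by composing traces of adjoint kernels. The local terms that occur are computed on the $B_{\dR}$-affine Grassmannian itself, from the dynamics of one element of a torus.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a finite extension $F/\Q_p$ with residue field $\mathbf{F}_q$, a connected reductive $F$-group $G$, a geometric conjugacy class $\mu$ of cocharacters of $G$, and an element $b\in G(\breve F)$ in the basic class of $B(G,\mu)$. These data determine an inner form $G_b$ of $G$ and a tower of local shtuka spaces $\Sht_{G,b,\mu,K}$, indexed by compact open subgroups $K\subset G(F)$ \cite[\S23]{SW}. We view the tower over the completion $C$ of $\overline F$. Choose a prime $\ell\ne p$ and an isomorphism $\Ql\cong\mathbf{C}$, and put $\OO=\Z_\ell[\sqrt q]$. Geometric Satake attaches to the Weyl module of highest weight $\mu$ an $\OO$-sheaf $\Sat_\mu$ on the tower. For a smooth $\Ql$-representation $\rho$ of $G_b(F)$ of finite length, the complex
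\[
R\Gamma(G,b,\mu)[\rho]=\varinjlim_K R\Hom_{G_b(F)}\bigl(R\Gamma_c(\Sht_{G,b,\mu,K},\Sat_\mu)\otimes_\OO\Ql,\ \rho\bigr)
\]
has finite length as a complex of $G(F)$-representations \cite[\S IX.3]{FS}. Let $\Mant_{b,\mu}(\rho)$ be its Euler characteristic. We forget the action of the Weil group throughout.

Kottwitz's conjecture predicts $\Mant_{b,\mu}(\rho)$ from the $L$-parameter $\phi$ of $\rho$. The prediction involves two representations of the centralizer $S_\phi\subset\hat G$. One is the restriction of the irreducible representation $r_\mu$ of $\hat G$ with highest weight $\mu$. The other, $\delta_{\pi,\rho}$, compares $\rho$ with a member $\pi$ of the $L$-packet $\Pi_\phi(G)$; see \S\ref{SubDelta}. Our aim is to reprove the main theorem of \cite{HKW}.

\begin{thm}[Hansen--Kaletha--Weinstein]\label{ThmMain}
Suppose that the refined local Langlands conjecture \cite[Conjecture G]{KalLLC} holds. If $\phi\colon W_F\times\mathrm{SL}_2\to{}^LG$ is a discrete parameter and $\rho\in\Pi_\phi(G_b)$, then the character of the virtual $G(F)$-representation
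\[
\mathrm{err}=\Mant_{b,\mu}(\rho)-\sum_{\pi\in\Pi_\phi(G)}\bigl[\dim\Hom_{S_\phi}(\delta_{\pi,\rho},r_\mu)\bigr]\pi
\]
is zero at every elliptic element. If moreover every member of $\Pi_\phi(G)$ is supercuspidal and the Fargues--Scholze parameter $\varphi_\rho$ is supercuspidal, then $\mathrm{err}=0$.
\end{thm}

As in \cite{HKW}, an element is \emph{elliptic} if its centralizer is an elliptic maximal torus. Given a maximal torus $T$, let $X_*(T)_\mu\subset X_*(T)=X^*(\hat T)$ be the set of weights of $r_\mu$. Write $2\rho_G$ for the sum of the positive roots, and set
\[
d=\langle2\rho_G,\mu\rangle,\qquad m(\lambda)=(-1)^d\dim r_\mu[\lambda].
\]
When $T$ is elliptic, each $\lambda\in X_*(T)_\mu$ gives an embedding $j_\lambda\colon T\to G_b$ (\S\ref{SubEmbeddings}). The geometric content of Theorem \ref{ThmMain} is the following unconditional identity of Harish-Chandra characters, which is \cite[Theorem 6.5.2]{HKW}.

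\begin{thm}\label{ThmCharacter}
Let $\rho$ be a smooth $\Ql$-representation of $G_b(F)$ of finite length, and let $g\in G(F)$ be elliptic with centralizer $T$. Then
\[
\Theta_{\Mant_{b,\mu}(\rho)}(g)=\sum_{\lambda\in X_*(T)_\mu}m(\lambda)\,\Theta_\rho(j_\lambda g).
\]
\end{thm}

\subsection{Outline of the argument, and comparison with earlier work}

The use of fixed points to prove such identities goes back to Faltings \cite{Fal}, and was developed by Strauch \cite{Str} and Mieda \cite{Mie}. The only earlier proof known to us for arbitrary $(G,\mu)$ is that of \cite{HKW}. Gulotta \cite{Gul} has extended that computation to non-basic $b$. Fu \cite{Fu} takes the formula as input to prove stability of elliptic Fargues--Scholze packets; see also \cite{KV}.

In \cite{HKW}, one regards $\rho$ as a sheaf on $\Bun_G$ and follows its characteristic class through the Hecke correspondence. We move a test function $f$ on $G(F)$ in the opposite direction. It acts on $R\Gamma_c(\Sht_{G,b,\mu,K},\Sat_\mu)$, which is a perfect complex over the Hecke algebra of $G_b(F)$, and the Hattori--Stallings trace of this action is a test function on $G_b(F)$. We compute that function when $f$ is supported near $g$. This shortens the proof in three places.

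\begin{enumerate}
\item \emph{The trace formula.} The Hecke operator is a composite of kernels with explicit right adjoints, and the trace of each is read off by base change (\S\ref{SecTraces}). This replaces the categories of cohomological correspondences and of based cohomological correspondences, the K\"unneth theorem for characteristic classes, and the comparison between $X$ and $[X/G]$ in \cite[\S4]{HKW}.

\item \emph{The local terms.} In \cite[\S5]{HKW} these are found by degenerating to the Witt vector Grassmannian, using integral geometric Satake there, descending from perfect schemes to varieties, and applying a theorem of Varshavsky \cite{Var20}. We stay on the $B_{\dR}$-Grassmannian and use a compactness argument (\S\ref{SecLocal}).

\item \emph{The coefficients.} The trace formula needs torsion coefficients, so \cite{HKW} first treats those $\rho$ that have a lattice. The general case then requires the trace Paley--Wiener theorem and a density theorem resting on an $\ell$-adic Langlands classification. Our test functions are integral from the start, and $\rho$ enters only at the last step.
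\end{enumerate}

No result of \cite{HKW} is quoted in our proofs. Like that paper, we rely on the foundations in \cite{FS} and \cite{GHW}, and on Kaletha's transfer factors. We also keep three of its ideas: the description of the fixed points, the constancy of local terms in families, and the endoscopic calculation. In particular, \S\ref{SecTransfer} is a condensed form of the argument in \cite[\S3.3, Appendix A]{HKW}.

Our tools also have a history. Functoriality of traces for adjoint kernels, and its expression through inertia stacks, come from \cite{PS} and \cite{BZN}; for $\ell$-adic versions see \cite{GV} and \cite{Zhu}. Local acyclicity was recognized as a duality condition in \cite{LZ}. Hattori--Stallings traces for $p$-adic groups are studied in \cite{Dat}. The argument of \S\ref{SecLocal} is inspired by Goresky and MacPherson's treatment of hyperbolic fixed points \cite{GM} and by the contracting correspondences of \cite{Fuj} and \cite{Var07}. It uses an attractor--repeller pair in the sense of Conley \cite{Con}.

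\section{Review of the objects in the theorem}

\subsection{Hecke operators and shtuka spaces}\label{SubHecke}

All v-stacks lie over $*=\operatorname{Spd}C$. A \emph{proper} map is always understood to be representable in spatial diamonds and of finite $\operatorname{dim.trg}$. We put $\Lambda=\OO/\ell^n$ and $D(X)=D_{\text{\'et}}(X,\Lambda)$. Functors between these categories are derived, and ULA means universally locally acyclic. For a $p$-adic group $H$ we write $BH=[*/\underline H]$, and $D(H,R)$ is the derived category of smooth $R[H]$-modules. Thus $D(BH)=D(H,\Lambda)$ \cite[Theorem V.1.1]{FS}. Let $\Gamma$ be the absolute Galois group of $F$, and $\kappa$ the Kottwitz invariant.

For a maximal torus $T\subset G$, the points of $\Gr_T\subset\Gr_G=LG/L^+G$ are indexed by $\lambda\in X_*(T)$. We call them $x_\lambda$, with signs chosen so that the modification $\E_\lambda$ of the trivial $T$-bundle at $x_\lambda$ has Kottwitz invariant $\lambda\in X_*(T)_\Gamma$. The closure $\Gr_{\le\mu}$ of $L^+G\cdot x_\mu$ contains $x_\lambda$ exactly when $\lambda\in X_*(T)_\mu$. This is the convention under which $\Sht_{G,b,\mu,K}$ is nonempty for $b\in B(G,\mu)$.

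We have open immersions $i_1\colon BG(F)\to\Bun_G$ and $i_b\colon BG_b(F)\to\Bun_G$. Let $\Hk$ be the stack of modifications bounded by $\mu$ at the point of the Fargues--Fontaine curve given by $C$. Let $h_1,h_2\colon\Hk\to\Bun_G$ record the original and the modified bundle. We use the following results of Fargues and Scholze.

\begin{enumerate}
\item[(F1)] \cite[Chapter VI]{FS}. The maps $h_1,h_2$ are proper, and $\Sat_\mu$ is ULA for both. Over a bundle trivialized along $B_{\dR}^+$, their fibers are $\Gr_{\le\mu}$ and $\Gr_{\le-\mu}$, with the $L^+G$-equivariant sheaves $\Sat_\mu$ and $\Sat_{-\mu}$.

\item[(F2)] \cite[\S\S VII.5, IX.2, IX.3]{FS}. Let $T_\mu$ be the Hecke operator and $T_\mu^\vee$ its right adjoint, which is again a Hecke operator. For $\OO$-algebras $R$, the functors
\[
\Phi_R=i_b^*T_\mu i_{1!}\colon D(G(F),R)\to D(G_b(F),R)
\]
preserve compact objects and commute with extension of scalars. For $R=\Lambda$ one has $T_\mu=h_{2!}(\Sat_\mu\otimes h_1^*(-))$. For pro-$p$ $K$ one has $\Phi_\OO(\cInd_K^{G(F)}\OO)=R\Gamma_c(\Sht_{G,b,\mu,K},\Sat_\mu)$, and $R\Gamma(G,b,\mu)[-]$ is the right adjoint $i_1^*T_\mu^\vee i_{b*}$ of $\Phi_{\Ql}$.

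\item[(F3)] \cite[V.2.3, V.4.1, V.7.2]{FS}. For $Y\subset\Bun_G$ open, $D(Y)$ is compactly generated. An object is compact if and only if its restrictions to the strata are compact and almost all zero. The objects $P_1\boxtimes P_2$ with $P_1,P_2$ compact generate $D(\Bun_G\times\Bun_G)$, and for all $M_1,M_2$,
\[
R\Hom(P_1\boxtimes P_2,M_1\boxtimes M_2)=R\Hom(P_1,M_1)\otimes R\Hom(P_2,M_2).
\]

\item[(F4)] \cite[\S\S IX.5, IX.7]{FS}. The parameter $\varphi_\rho$ of an irreducible $\rho$ records the scalars by which excursion operators act on $i_{b!}\rho$, or equivalently on $i_{b*}\rho$. Excursion operators commute with Hecke operators. If $\pi$ is a subquotient of a parabolic induction from a Levi subgroup $M$, then $\varphi_\pi$ factors through ${}^LM$.
\end{enumerate}

\subsection{The representation $\delta_{\pi,\rho}$ and the character identities}\label{SubDelta}

Choose a Whittaker datum for the quasi-split inner form $G^*$, and realize $G$ as a rigid inner twist $(\psi,z)$ of $G^*$ \cite{KalRI}. The comparison map of \cite[\S3.3]{KalIso} turns $b$ into a rigid cocycle $z_b$. This realizes $G_b$ as the rigid inner twist with cocycle $\psi^{-1}(z_b)z$.

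Let $Z^+\subset S_\phi^+$ be the preimages of $Z(\hat G)^\Gamma\subset S_\phi$ in the universal cover of $\hat G$. The homomorphism $S_\phi^+\to S_\phi$, $\dot s\mapsto s^\natural$, of \cite[(4.7)]{KalIso} identifies $S_\phi^+/Z^+$ with the finite group $\bar S_\phi=S_\phi/Z(\hat G)^\Gamma$.

We use two assertions of Conjecture G, for $H=G$ and $H=G_b$. First, there is a bijection $\pi\mapsto\tau_\pi$ from $\Pi_\phi(H)$ to the irreducible representations of $\pi_0(S_\phi^+)$ on which $Z^+$ acts by the character of the rigid twist $H$. Second, for $\dot s\in S_\phi^+$ and strongly regular $h\in H(F)$,
\begin{equation}\label{EqEndoscopy}
\Theta_H^{\dot s}(h):=e(H)\sum_{\pi\in\Pi_\phi(H)}\tr\tau_\pi(\dot s)\,\Theta_\pi(h)=\sum_\gamma\Delta(\gamma,h)\,S\Theta(\gamma).
\end{equation}
Here $e(H)$ is the Kottwitz sign, and $\gamma$ runs over the stable classes related to $h$ in the endoscopic group attached to $(\phi,\dot s)$, lifted to a $z$-extension if necessary. The stable character $S\Theta$ does not depend on $H$, and $\Delta$ is the transfer factor of \cite[(5.10)]{KalRI}.

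For $\pi\in\Pi_\phi(G)$ and $\rho\in\Pi_\phi(G_b)$, we let $\delta_{\pi,\rho}$ be the algebraic representation of $S_\phi$ on which $Z(\hat G)^\Gamma$ acts by $\kappa(b)$ and whose pullback along $\dot s\mapsto s^\natural$ is $\check\tau_\pi\otimes\tau_\rho$. It exists and is unique by \cite[Lemma 4.1]{KalIso}. This is the definition of \cite[\S2.3]{HKW}.

\section{Transfer of characters from $G_b(F)$ to $G(F)$}\label{SecTransfer}

\subsection{The embeddings $j_\lambda$}\label{SubEmbeddings}

Let $T\subset G$ be an elliptic maximal torus and $\lambda\in X_*(T)_\mu$. Choose $b_\lambda\in T(\breve F)$ with class $\lambda$ in $B(T)=X_*(T)_\Gamma$, so that $\E_\lambda\cong\E^{b_\lambda}$. Its Newton point lies in $X_*(T)_\Q^\Gamma$, which is central in $G$ because $T$ is elliptic. So $b_\lambda$ is basic in $G$. Its invariant in $\pi_1(G)_\Gamma$ is the common image of $\lambda$ and $\mu$, namely $\kappa(b)$. Basic classes are determined by $\kappa$ \cite[Proposition 5.6]{Kot85}, so $b_\lambda=y^{-1}b\sigma(y)$ for some $y\in G(\breve F)$, where $\sigma$ is the Frobenius. We define
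\[
j_\lambda=\mathrm{Ad}(y)\colon T\to G_b.
\]
This embedding is defined over $F$. The element $y$ identifies the $G$-bundle induced from $\E_\lambda$ with $\E^b$, and $T(F)=\mathrm{Aut}(\E_\lambda)$ then acts on $\E^b$ through $j_\lambda$.

\subsection{The endoscopic calculation}

\begin{pro}\label{ProEndoscopy}
In the setting of Theorem \ref{ThmMain}, let $g\in G(F)$ be elliptic with centralizer $T$. Then
\[
\sum_{\lambda\in X_*(T)_\mu}m(\lambda)\,\Theta_\rho(j_\lambda g)=\sum_{\pi\in\Pi_\phi(G)}\dim\Hom_{S_\phi}(\delta_{\pi,\rho},r_\mu)\,\Theta_\pi(g).
\]
\end{pro}

\begin{proof}
Fix $\dot s\in S_\phi^+$. The elements $g$ and $j_\lambda g$ are stably conjugate, so they are related to the same classes $\gamma$. Each such $\gamma$ transports $\dot s$ to an element $\dot s_\gamma$ of the universal cover of $\hat T$, and transports $s^\natural$ to an element $s_\gamma^\natural\in\hat T^\Gamma$ that is $\hat G$-conjugate to $s^\natural$. The definition of $\Delta$ and the multiplicativity of the rigid invariant \cite[\S\S5.1, 5.3]{KalRI} give
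\[
\Delta(\gamma,j_\lambda g)=\Delta(\gamma,g)\,\langle\inv(g,j_\lambda g),\dot s_\gamma\rangle.
\]
The comparison map is a pullback of cocycles, so $\inv(g,j_\lambda g)$ is the image of $[y^{-1}b\sigma(y)]=[b_\lambda]\in B(T)$. For an elliptic torus the comparison map is dual to $\dot s_\gamma\mapsto s_\gamma^\natural$ \cite[Proposition 3.2 and proof of Proposition 3.3]{KalIso}. The pairing therefore equals $\lambda(s_\gamma^\natural)$. Since $\sum_\lambda\dim r_\mu[\lambda]\,\lambda(s_\gamma^\natural)=\tr r_\mu(s^\natural)$ for every $\gamma$, equation \eqref{EqEndoscopy} yields
\[
\sum_\lambda\dim r_\mu[\lambda]\,\Theta_{G_b}^{\dot s}(j_\lambda g)=\tr r_\mu(s^\natural)\,\Theta_G^{\dot s}(g).
\]
Multiply by $\tr\check\tau_\rho(\dot s)$. The coefficient of $e(G_b)\Theta_{\rho'}$ in $\Theta_{G_b}^{\dot s}$ becomes the character of $\check\tau_\rho\otimes\tau_{\rho'}$. The coefficient of $e(G)\Theta_\pi$ on the right becomes the character of $\check\delta_{\pi,\rho}\otimes r_\mu$. Both are representations of $\bar S_\phi$. Averaging over this group gives the proposition, provided that $e(G)e(G_b)=(-1)^d$.

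To check the sign, let $Z$ be the center of the simply connected cover of $G_{\mathrm{ad}}$. By \cite{Kot83}, $e(G)$ is obtained by applying $\rho_G\colon H^2(F,Z)\to H^2(F,\{\pm1\})=\{\pm1\}$ to the boundary of the class of the inner twist. Twisting by $b$ adds the boundary of $[b]\in H^1(F,G_{\mathrm{ad}})$. Local duality identifies $H^2(F,Z)$ with $\pi_1(G_{\mathrm{ad}})_\Gamma$, and identifies this boundary, up to sign, with the image of $\kappa(b)$ \cite[Theorem 1.2, Lemma 1.8]{Kot86}. That is the image of $\mu$, and its pairing with $\rho_G$ is $d/2\in\frac12\Z/\Z$.
\end{proof}

\section{Traces of kernels on v-stacks}\label{SecTraces}

\subsection{Kernels and their traces}

In this section a \emph{stack} is a decent v-stack that is fine over $*$, in the sense of \cite{GHW}. This class is closed under fiber products and contains $\Bun_G$, $\Hk$ and the classifying stacks of $p$-adic reductive groups. Every map in it has a functor $f_!$, satisfying base change and the projection formula coherently \cite[Theorem 1.4, \S2]{GHW}.

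We therefore have the 2-category of kernels \cite[\S IV.2]{FS}, \cite[\S4]{HM}. A morphism $K\colon X\to Y$ is an object of $D(X\times Y)$. Composition is $LK=p_{13!}(p_{12}^*K\otimes p_{23}^*L)$, and the identity is $1_X=\Delta_!\Lambda$. For a correspondence $Z\to X\times Y$ and $A\in D(Z)$, let $[Z,A]$ be the $!$-pushforward of $A$ to $X\times Y$. By base change, such kernels compose by fiber product. We denote the kernels of $f^*$ and $f_!(A\otimes-)$ by the same symbols as the functors.

For $K\colon X\to X$ put $\langle K\rangle=H_c^0(X,\Delta^*K)$. Base change gives
\begin{equation}\label{EqShadow}
\langle[Z,A]\rangle=H_c^0(Z\times_{X\times X}X,A),\qquad\langle1_X\rangle=H_c^0(IX,\Lambda),
\end{equation}
where $IX=X\times_{X\times X}X$ is the inertia stack, classifying points of $X$ with an automorphism. For $K\colon X\to Y$ and $L\colon Y\to X$, both $\langle LK\rangle$ and $\langle KL\rangle$ equal $H_c^0(X\times Y,K\otimes L)$.

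Suppose that $K$ has a right adjoint $K'$, with unit $\eta$ and counit $\varepsilon$. For $u\in\End K$ define
\[
\Tr(K,u)\colon\langle1_X\rangle\xrightarrow{\ \eta\ }\langle K'K\rangle\xrightarrow{\ u\ }\langle K'K\rangle=\langle KK'\rangle\xrightarrow{\ \varepsilon\ }\langle1_Y\rangle,
\]
and put $\Tr(K)=\Tr(K,\mathrm{id})$. Adjoints are unique, so this depends only on the isomorphism class of $(K,u)$. The following is standard \cite[\S7]{PS}.

\begin{lem}\label{LemComposition}
If $K\colon X\to Y$ and $L\colon Y\to Z$ have right adjoints, then $\Tr(LK,Lu)=\Tr(L)\circ\Tr(K,u)$.
\end{lem}

\begin{proof}
The unit and counit of $LK$ are the composites of those of $K$ and $L$. The identification $\langle K'L'LK\rangle=\langle LKK'L'\rangle$ factors through $\langle L'LKK'\rangle$, since all three are $H_c^0$ of one tensor product on $X\times Y\times Z\times Y$. In the middle term, the unit of $L$ and the counit of $K$ act on different factors, so we may apply them in either order. The two orders give the two sides.
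\end{proof}

\subsection{Pullback and pushforward}\label{SubLocalTerms}

Let $f\colon X\to Y$ be proper or an open immersion, and let $A\in D(X)$ be $f$-ULA with relative Verdier dual $A^\vee$. By \cite[Theorem IV.2.23]{FS}, $A$ is left adjoint to $A^\vee$ in the 2-category of kernels \emph{over $Y$}. Thus there are maps
\begin{equation}\label{EqULA}
\eta\colon(\Delta_{X/Y})_!\Lambda\to A^\vee\boxtimes_YA,\qquad\varepsilon\colon f_!(A^\vee\otimes A)\to\Lambda
\end{equation}
satisfying the triangle identities. They commute with base change in $Y$.

Put $X_I=X\times_YIY$, with projection $f_I$ to $IY$. A point of $X_I$ is a pair $(x,t)$ with $t\in\mathrm{Aut}f(x)$, so we also have
\begin{equation}\label{EqXI}
X_I=(X\times_YX)\times_{X\times X}X.
\end{equation}
The preimage of the relative diagonal under $X_I\to X\times_YX$ is the closed substack $IX$. Pulling back $\eta$ to $X_I$ and $\varepsilon$ to $IY$, we obtain a map of sheaves on $IY$:
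\[
c_A\colon(If)_!\Lambda\to f_{I!}\bigl((A^\vee\otimes A)|_{X_I}\bigr)\to\Lambda.
\]
This construction uses only representable pushforwards, so it makes sense for any small v-stack $Y$.

Over a geometric point $(y,t)$ of $IY$, the fiber of $If$ is the fixed locus of $t$ on $X_y$. The stalk of $c_A$ is obtained by restricting $\eta$ to the graph of $t$ and applying $\varepsilon$. An isolated fixed point $x$ contributes a summand $\Lambda$ to the stalk of $(If)_!\Lambda$. On that summand $c_A$ is multiplication by a scalar, the \emph{local term} $\loc_x(t,A)$. It depends only on the action of $t$ on $(X_y,A|_{X_y})$.

\begin{pro}\label{ProTraces}
The following kernels have right adjoints, and their traces are as stated.
\begin{enumerate}
\item If $f$ is proper, then $\Tr(f^*)$ is pullback along the proper map $If$.
\item If $f$ and $A$ are as above, then $\Tr(f_!(A\otimes-))=H_c^0(IY,c_A)$.
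\item If $f$ is an open immersion, then $\Tr(f_!)$ is extension by zero along $If$.
\end{enumerate}
\end{pro}

\begin{proof}
Pushing forward along the maps $X_1\times_YX_2\to X_1\times X_2$ is a 2-functor from kernels over $Y$ to kernels over $*$ \cite[\S4.2]{HM}. It therefore preserves adjunctions.

(1) Let $K=f^*$ and $K'=f_!$. Over $Y$ these are adjoint, with unit $\Lambda\to f_*\Lambda=f_!\Lambda$ and with counit the restriction from $X\times_YX$ to its closed diagonal. Indeed, both triangle composites are endomorphisms of $\Lambda_X$ that preserve $1$. Over $*$ we have $K'K=[X,\Lambda]$ and $KK'=[X\times_YX,\Lambda]$. By \eqref{EqShadow} and \eqref{EqXI}, $\Tr(K)$ is the composite of the pullbacks
\[
H_c^0(IY,\Lambda)\to H_c^0(X_I,\Lambda)\to H_c^0(IX,\Lambda).
\]

(2) Use the adjunction \eqref{EqULA}. Now $K'K=[X\times_YX,A^\vee\boxtimes_YA]$ and $KK'=[X,A^\vee\otimes A]$. By \eqref{EqShadow} and \eqref{EqXI}, $\Tr(K)$ is
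\[
H_c^0(IX,\Lambda)\xrightarrow{\ \eta\ }H_c^0(X_I,A^\vee\otimes A)\xrightarrow{\ \varepsilon\ }H_c^0(IY,\Lambda),
\]
which is $H_c^0(IY,c_A)$.

(3) Take $A=\Lambda$ in (2). Then $X_I=IX$, the map $\eta$ is the identity, and $\varepsilon$ is the canonical map $f_!\Lambda\to\Lambda$.
\end{proof}

\subsection{Test functions as traces}\label{SubHS}

Let $H$ be the group of $F$-points of a connected reductive group. Give it a Haar measure for which pro-$p$ open subgroups have volume in $p^\Z$. For an $\OO$-algebra $R$, let $\HH_R=C_c(H,R)$ be the Hecke algebra. Its cocenter $\bar\HH_R=\HH_R/[\HH_R,\HH_R]$ is also its module of coinvariants under conjugation.

A compact object $P\in D(H,R)$ is represented by a bounded complex of summands of finite sums of modules $\HH_Re_K=\cInd_K^HR$, with $K$ pro-$p$. If $P^*=R\Hom_H(P,\HH_R)$, then $\End P=H^0(P^*\otimes_{\HH_R}P)$. Evaluation defines the \emph{Hattori--Stallings trace}
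\[
\hs(P,-)\colon\End P\to\bar\HH_R.
\]
On a chain map it is the alternating sum of the matrix traces. It therefore commutes with extension of scalars. Moreover, for $R=\Ql$ and admissible $\rho$,
\begin{equation}\label{EqHS}
\tr\bigl(u\mid R\Hom_H(P,\rho)\bigr)=\tr\rho\bigl(\hs(P,u)\bigr),
\end{equation}
as one sees termwise from $\Hom_H(\HH_Re_K,\rho)=\rho^K$.

\begin{lem}\label{LemHS}
The Haar measure identifies $R\Gamma_c(BH,-)$ with derived coinvariants, and $H_c^0(IBH,\Lambda)$ with $\bar\HH_\Lambda$. A compact $P\in D(H,\Lambda)$, viewed as a kernel $*\to BH$, has a right adjoint, and $\Tr(P,u)(1)=\hs(P,u)$.
\end{lem}

\begin{proof}
For a closed subgroup $H'\subset H$, base change shows that $!$-pushforward along $BH'\to BH$ is compact induction. Applied to the diagonal in $H\times H$, this says that $1_{BH}$ is the bimodule $\HH_\Lambda$.

The map $BH\to*$ is cohomologically smooth \cite[Example IV.1.9]{FS}. Its dualizing complex $\omega$ is therefore invertible, and $R\Gamma_c(BH,-\otimes\omega)$ is left adjoint to pullback. So this functor is that of derived coinvariants, compatibly with base change and the projection formula. Applying this along $p_2\colon BH\times BH\to BH$ gives
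\[
\omega=p_{2!}(\Delta_!\Lambda\otimes p_1^*\omega)=C_c(H,\Lambda)_H,
\]
with coinvariants taken for translation on one side. As $H$ is unimodular, the Haar integral identifies this with the trivial representation. This proves the first sentence. By construction,
\begin{equation}\label{EqNormalization}
\text{the isomorphism }C_c(H,\Lambda)_H=R\Gamma_c(BH,\cInd_1^H\Lambda)=R\Gamma_c(*,\Lambda)=\Lambda\text{ is integration.}
\end{equation}

Composition of kernels through $BH$ is now $(M\otimes N)_H=M\otimes_{\HH_\Lambda}N$. By \eqref{EqNormalization} and the projection formula, the unit constraint $\HH_\Lambda\otimes_{\HH_\Lambda}N\cong N$ is $f\otimes v\mapsto\int f(h)hv\,dh$, and likewise on the other side. Thus kernels between $*$ and $BH$ compose as bimodules do. The evaluation $P\boxtimes P^*\to\HH_\Lambda$ and the element $\mathrm{id}_P\in H^0(P^*\otimes_{\HH_\Lambda}P)$ make $P^*$ right adjoint to $P$. For this adjunction the definitions of $\Tr(P,u)(1)$ and $\hs(P,u)$ coincide.
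\end{proof}

Next let $T$ be a maximal torus of the reductive group, and give $T(F)$ a Haar measure normalized in the same way. Call a compact open set $\Omega\subset T(F)$ \emph{small} if its elements are strongly regular and it is disjoint from its translates by nontrivial elements of the absolute Weyl group. Each strongly regular element of $T(F)$ has a basis of small neighborhoods.

For small $\Omega$, the map $H/T(F)\times\Omega\to H$, $(x,t)\mapsto xtx^{-1}$, is an open embedding. Hence $IBT(F)\to IBH$ restricts to an open immersion
\[
k\colon\Omega\times BT(F)\to IBH.
\]
Choose $\chi\in C_c(H/T(F),\Z[1/p])$ with integral $1$ for the quotient measure. Define $f_\Omega\in C_c(H,\Z[1/p])$ by $f_\Omega(xtx^{-1})=\chi(x)$ for $t\in\Omega$, and by zero elsewhere. The Jacobian of conjugation is $|D(t)|=|\det(1-\mathrm{Ad}\,t\mid\operatorname{Lie}H/\operatorname{Lie}T)|$. So for any virtual representation $\Pi$ of finite length,
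\begin{equation}\label{EqWeyl}
\tr\Pi(f_\Omega)=\int_\Omega|D(t)|\,\Theta_\Pi(t)\,dt.
\end{equation}

\begin{lem}\label{LemTorus}
Extension by zero along $k$ sends the constant function $1_\Omega\in C(\Omega,\Lambda)=H_c^0(\Omega\times BT(F),\Lambda)$ to the class of $f_\Omega$ in $\bar\HH_\Lambda$.
\end{lem}

\begin{proof}
Composition of pushforwards gives an isomorphism $(\cInd_{T(F)}^HN)_H\cong N_{T(F)}$, natural in $N$. We must show that for $N=\Lambda$ it is integration over $H/T(F)$. For $N=C_c(T(F),\Lambda)$ it matches integration over $H$ with integration over $T(F)$, by \eqref{EqNormalization}. Now apply naturality to the surjection $\int\colon C_c(T(F),\Lambda)\to\Lambda$, and use Fubini's theorem.
\end{proof}

\section{Local terms for Satake sheaves}\label{SecLocal}

\subsection{The statement}

In this section $\mu$ is arbitrary and $T\subset G$ is any maximal torus. Put $X=\Gr_{\le\mu}$ and $A=\Sat_\mu\otimes_\OO\Lambda$. Let $L^+T_{\mathrm{reg}}\subset L^+T$ be the open locus where $\alpha(t)-1$ is a unit for every root $\alpha$. It contains the strongly regular elements of $T(F)$.

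\begin{thm}\label{ThmLocal}
For $t\in L^+T_{\mathrm{reg}}$ and $\lambda\in X_*(T)_\mu$, we have $\loc_{x_\lambda}(t,A)=m(\lambda)$ in $\Lambda$.
\end{thm}

Choose a regular cocharacter $\xi$ of $T_{\overline F}$, with attracting and repelling unipotent subgroups $U^\pm$. The multiplicative group over $C^\flat$ acts on $(X,A)$ through $z\mapsto\xi([z])\in L^+T$. The semi-infinite orbits $X_\lambda^\pm=X\cap LU^\pm x_\lambda$ give two stratifications of $X$, with the following properties \cite[\S\S VI.3, VI.7, VI.11]{FS}.

\begin{enumerate}
\item[(S1)] For $x\in X_\lambda^\pm$, the orbit map $z\mapsto\xi([z])^{\pm1}x$ extends to the affine line and sends $0$ to $x_\lambda$.
\item[(S2)] There is a partial order on $X_*(T)_\mu$ (dominance, up to sign) such that, for every downward closed subset $J$, the following sets are closed:
\[
Z=\bigcup_{\lambda\in J}X_\lambda^+,\qquad Z'=\bigcup_{\lambda\notin J}X_\lambda^-.
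\]
\item[(S3)] The complex $R\Gamma_c(X_\lambda^+,A)$ is a free module of rank $\dim r_\mu[\lambda]$, placed in one degree congruent to $d$ modulo $2$.
\end{enumerate}

We first show that the local terms do not depend on $t$. We then compute them for an element $t$ that pushes a large part of $X$ very close to $Z$.

\subsection{Independence of $t$}

\begin{lem}\label{LemFixed}
The fixed locus $\{(t,x):tx=x\}\subset L^+T_{\mathrm{reg}}\times X$ is the disjoint union of the constant sections $x_\lambda$, for $\lambda\in X_*(T)_\mu$. The element $\loc_\lambda:=\loc_{x_\lambda}(t,A)$ is independent of $t$.
\end{lem}

\begin{proof}
The fixed locus and the sections are closed, so we may compare them on geometric points. By the Iwasawa decomposition, any point is $t'ux_0$ with $t'\in T(B_{\dR})$ and $u\in U^+(B_{\dR})$. It is fixed by $t$ exactly when $u^{-1}tut^{-1}\in U^+(B_{\dR}^+)$.

Assume this, and suppose that $u$ involves only roots of height at least $i$. The coordinates of $u^{-1}tut^{-1}$ of height $i$ are $(\alpha(t)-1)u_\alpha$, so these $u_\alpha$ lie in $B_{\dR}^+$. We remove them by multiplying $u$ on the right by an element of $U^+(B_{\dR}^+)$. By induction on $i$ we reach $u=1$, so the point lies in $\Gr_T$.

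Now form $c_A$ for the map $[X/L^+T]\to[*/L^+T]$ and pull it back to $L^+T_{\mathrm{reg}}$. We get a map of constant sheaves $\bigoplus_\lambda\Lambda\to\Lambda$, so each local term is locally constant in $t$. Finally, $L^+T_{\mathrm{reg}}$ is connected. Indeed, it is a torsor over the connected variety of regular elements of $T_C$, under a power of the group $1+\mathrm{Fil}^1B_{\dR}^+$. That group is connected, because the affine line $z\mapsto1+[z]w$ joins $1$ to $1+w$.
\end{proof}

\subsection{An attractor}

Fix $J$, $Z$ and $Z'$ as in (S2), and put $V=X\setminus Z'$. Choose a pseudo-uniformizer $\varpi\in C^\flat$ and set $a=\xi([\varpi])^{-1}$. All positive powers of $a$ lie in $L^+T_{\mathrm{reg}}$.

For the rest of this section, topological terms refer to the Berkovich space of $X$. This is the compact Hausdorff quotient of $|X|$ obtained by identifying each point with its rank one generalization \cite[\S13]{Sch}. We identify its subsets with their preimages in $|X|$. The closed subdiamonds $Z$ and $Z'$ are such preimages.

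By (S1), every orbit $a^nx$ converges to some $x_\lambda$. The set $Z\cap Z'$ is closed, is stable under $a$, and contains no $x_\lambda$. It is therefore empty, that is, $Z\subset V$. Again by (S1), as $n\to+\infty$,
\begin{equation}\label{EqFlow}
\lim a^nx\in Z\quad\text{if }x\in V,\qquad\lim a^{-n}x\in Z'\quad\text{if }x\notin Z.
\end{equation}

\begin{lem}\label{LemAttractor}
If $M\subset V$ is compact and $N$ is a neighborhood of $Z$, then $a^nM\subset N$ for all large $n$.
\end{lem}

\begin{proof}
We may take $N$ closed and contained in $V$. The second half of \eqref{EqFlow} gives $\bigcap_{n\ge0}a^nN=Z$. By compactness, some $N'=\bigcap_{n=0}^ra^nN$ lies in the neighborhood $a^{-1}N$ of $Z$. Then $aN'\subset N\cap\bigcap_{n=1}^ra^nN=N'$. The interiors of the sets $a^{-n}N'$ thus increase with $n$, and they cover $V$ by the first half of \eqref{EqFlow}. So they eventually contain $M$.
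\end{proof}

\subsection{Proof of Theorem \ref{ThmLocal}}

By induction on $J$, it suffices to prove that $\sum_{\lambda\in J}\loc_\lambda=\sum_{\lambda\in J}m(\lambda)$.

The parity in (S3) forces the boundary maps for the stratification by the $X_\lambda^+$ to vanish. So $R\Gamma(X,A)$ and $R\Gamma(Z,A)$ are finite sums of shifts of $\Lambda$, and the restriction map $r\colon R\Gamma(X,A)\to R\Gamma(Z,A)$ is surjective on cohomology. Choose a section $s$ of $r$. Then
\begin{equation}\label{EqProjector}
\tr(sr)=\tr(rs)=\sum_{\lambda\in J}m(\lambda).
\end{equation}

For $W\subset X$ open and $N\subset X$ closed, put
\[
E(W,N)=H^0(X\times X,A_W^\vee\boxtimes A_N)=H^0\bigl(R\Gamma_c(W,A^\vee)\otimes R\Gamma(N,A)\bigr),
\]
where a subscript means restriction followed by extension by zero. Enlarging $W$ and shrinking $N$ give transition maps. The following three constructions are compatible with these maps.

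\begin{enumerate}
\item[(a)] An element $t\in L^+T(C)$ acts on the first factor, giving $t_*\colon E(W,N)\to E(tW,N)$.

\item[(b)] Translate the unit $\eta\colon\Delta_!\Lambda\to A^\vee\boxtimes A$ of \eqref{EqULA} by $t\times1$. This gives a map to $A^\vee\boxtimes A$ from the constant sheaf on the graph $\{(tx,x)\}$. Tensor it with $\Lambda_W\boxtimes\Lambda_N$. If $tN\subset W$, the source becomes the constant sheaf on the closed set $\{(tx,x):x\in N\}$. The image of its section $1$ is a class $\eta_t(W,N)\in E(W,N)$. For $N\subset W$ we have $t_*\eta_1(W,N)=\eta_t(tW,N)$.

\item[(c)] If $W\subset N$, then $A_W^\vee\otimes A_N=(A^\vee\otimes A)_W$. Restricting to the diagonal and applying $\varepsilon$ gives a linear form $\int\colon E(W,N)\to\Lambda$.
\end{enumerate}

If $t$ is regular and $tN\subset W\subset N$, the definition of local terms gives
\begin{equation}\label{EqLocalSum}
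\int\eta_t(W,N)=\sum_{x_\lambda\in N}\loc_\lambda.
\end{equation}
(The orientation of the graph, which could replace $t$ by $t^{-1}$, is immaterial by Lemma \ref{LemFixed}.)

Since $X$ is proper, the triangle identities for \eqref{EqULA} make $\eta_1(X,X)$ and $\int$ a duality between $R\Gamma(X,A)$ and $R\Gamma(X,A^\vee)$. Thus $E(X,X)=\End R\Gamma(X,A)$, with $\eta_1(X,X)$ the identity and $\int$ the trace. Also, $a_*$ is the identity on $E(X,X)$, because $a$ belongs to a connected group acting on $(X,A^\vee)$.

Now consider the class
\[
\beta=(1\otimes s)\,\eta_1(V,Z)\in E(V,X).
\]
Its image in $E(X,X)$ is $sr$, and its image in $E(V,Z)$ is $\eta_1(V,Z)$. Cohomology on $X\times X$ commutes with filtered colimits, so
\[
E(V,X)=\varinjlim_WE(W,X),\qquad E(V,Z)=\varinjlim_{W,N}E(W,N).
\]
Here $W$ runs over the open sets with $Z\subset W$ and $\overline W\subset V$, and $N\subset W$ runs over the closed neighborhoods of $Z$. We can therefore find such $W$ and $N$, and a lift $\beta'\in E(W,X)$ of $\beta$, such that the image of $\beta'$ in $E(W,N)$ is $\eta_1(W,N)$.

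By Lemma \ref{LemAttractor} there is a positive power $t$ of $a$ with $t\overline W\subset N$. Then $tN\subset tW\subset N$. The class $t_*\beta'\in E(tW,X)$ maps to $\eta_t(tW,N)$ in $E(tW,N)$, and to $t_*(sr)=sr$ in $E(X,X)$. Since $Z\subset N\subset V$, the point $x_\lambda$ lies in $N$ exactly when $\lambda\in J$. So \eqref{EqLocalSum} and \eqref{EqProjector} give
\[
\sum_{\lambda\in J}\loc_\lambda=\int\eta_t(tW,N)=\int t_*\beta'=\tr(sr)=\sum_{\lambda\in J}m(\lambda).
\]
This proves Theorem \ref{ThmLocal}. \qed

\section{Application to the Hecke correspondence}

\subsection{Restriction to the basic stratum}

By (F2), the functor $\Phi_\Lambda$ is given by the composite of kernels
\[
\Phi=i_b^*\circ h_{2!}(\Sat_\mu\otimes-)\circ h_1^*\circ i_{1!}.
\]
Proposition \ref{ProTraces} handles every factor except $i_b^*$.

\begin{lem}\label{LemRestriction}
The kernel $i_b^*$ has a right adjoint, and $\Tr(i_b^*)$ is a left inverse to extension by zero along $Ii_b$.
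\end{lem}

\begin{proof}
Abbreviate $i_b$ to $i\colon Y\to X$, so that $X\times X=\Bun_{G\times G}$. We claim that for every $N\in D(Y\times Y)$ the natural map
\begin{equation}\label{EqExchange}
(i\times1)_!(1\times i)_*N\to(1\times i)_*(i\times1)_!N
\end{equation}
is an isomorphism. Equivalently, its target vanishes outside $Y\times X$.

By (F3), restriction to an open substack and extension by zero preserve compact objects. Hence $(1\times i)_*$ commutes with direct sums, and we may assume that $N=N_1\boxtimes N_2$. For compact $P_1,P_2\in D(X)$, (F3) gives
\begin{align*}
R\Hom\bigl(P_1\boxtimes P_2,(1\times i)_*(i_!N_1\boxtimes N_2)\bigr)
&=R\Hom(P_1\boxtimes i_!i^*P_2,\ i_!N_1\boxtimes i_!N_2)\\
&=R\Hom(P_1,i_!N_1)\otimes R\Hom(P_2,i_*N_2)\\
&=R\Hom(P_1\boxtimes P_2,\ i_!N_1\boxtimes i_*N_2).
\end{align*}
So the natural map from $i_!N_1\boxtimes i_*N_2$ to the target of \eqref{EqExchange} is an isomorphism. This proves the claim.

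The kernel of $i^*$ is $K=(i\times1)_!1_Y=(1\times i)^*1_X$. Put $K'=(1\times i)_*1_Y$. Then $KK'=(1\times i)^*K'=1_Y$, which provides a counit. By \eqref{EqExchange},
\[
K'K=(i\times1)_!K'=(1\times i)_*(1\times i)^*1_X,
\]
which provides a unit. The two triangle composites are endomorphisms of $(i\times1)_!1_Y$ and $(1\times i)_*1_Y$. They are determined by their restrictions to $Y\times Y$, where they are the identity. So $K'$ is right adjoint to $K$.

The last assertion follows from $i^*\circ i_!=1_Y$, Lemma \ref{LemComposition} and Proposition \ref{ProTraces}(3).
\end{proof}

\subsection{Transfer of test functions from $G$ to $G_b$}

Let $T\subset G$ be an elliptic maximal torus and let $\Omega\subset T(F)$ be small. Each $j_\lambda(\Omega)$ is then small in $G_b(F)$. Transport the Haar measure of $T(F)$ by $j_\lambda$. The construction of \S\ref{SubHS} gives functions $f=f_\Omega$ on $G(F)$ and $f_\lambda=f_{j_\lambda(\Omega)}$ on $G_b(F)$, with values in $\Z[1/p]$.

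\begin{pro}\label{ProTransfer}
In the cocenter of $C_c(G_b(F),\Lambda)$ we have $\Tr(\Phi)(f)=\sum_{\lambda\in X_*(T)_\mu}m(\lambda)f_\lambda$.
\end{pro}

\begin{proof}
Put $Y=\Omega\times BT(F)\subset IBT(F)$. Let $k\colon Y\to IBG(F)$ and $k_\lambda\colon Y\to IBG_b(F)$ be the open immersions induced by the inclusion and by $j_\lambda$. Lemma \ref{LemTorus} says that $f=k_!1_\Omega$ and $f_\lambda=k_{\lambda!}1_\Omega$.

We have $h_1^{-1}(BG(F))=[\Gr_{\le\mu}/G(F)]$. The $T(F)$-fixed point $x_\lambda$ defines a map $BT(F)\to\Hk$, and hence a map $v_\lambda\colon Y\to I\Hk$. The preimage of $Y$ under $Ih_1$ is
\[
\bigl[\{(t,x)\in\Omega\times\Gr_{\le\mu}:tx=x\}/T(F)\bigr].
\]
By Lemma \ref{LemFixed} this is a disjoint union of copies of $Y$, embedded by the $v_\lambda$. Parts (3) and (1) of Proposition \ref{ProTraces} therefore give
\[
\Tr(h_1^*\circ i_{1!})(f)=\sum_\lambda v_{\lambda!}1_\Omega.
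\]

By \S\ref{SubEmbeddings} we have $Ih_2\circ v_\lambda=Ii_b\circ k_\lambda$, and this is an open immersion. So the composite
\[
(Ih_2\circ v_\lambda)_!\Lambda\to(Ih_2)_!\Lambda\xrightarrow{\ c_{\Sat_\mu}\ }\Lambda
\]
is the canonical map multiplied by a locally constant function on $\Omega$. The value of this function at $t$ is a local term on the fiber of $h_2$ over the $G$-bundle induced from $\E_\lambda$.

Trivialize the $T$-bundle $\E_\lambda$ along $B_{\dR}^+$. By (F1), the fiber becomes $(\Gr_{\le-\mu},\Sat_{-\mu})$, with $t$ acting through $T(F)\subset L^+T$. The fixed point in question is the inverse modification $x_{-\lambda}$. By Theorem \ref{ThmLocal} for $-\mu$, its local term is $(-1)^d\dim r_{-\mu}[-\lambda]=m(\lambda)$.

Part (2) of Proposition \ref{ProTraces} now shows that $\Tr(h_{2!}(\Sat_\mu\otimes-))$ sends $v_{\lambda!}1_\Omega$ to $m(\lambda)(Ii_b)_!f_\lambda$. Lemmas \ref{LemRestriction} and \ref{LemComposition} finish the proof.
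\end{proof}

\subsection{Proofs of Theorems \ref{ThmCharacter} and \ref{ThmMain}}

\begin{proof}[Proof of Theorem \ref{ThmCharacter}]
Characters are locally constant on the strongly regular set and locally integrable on the group \cite{HC}. Choose a small neighborhood $\Omega$ of $g$ on which $\Theta_{\Mant_{b,\mu}(\rho)}$ and all the functions $\Theta_\rho\circ j_\lambda$ are constant. Let $f$ and $f_\lambda$ be as above.

Choose a pro-$p$ open subgroup $K\subset G(F)$ under which $f$ is bi-invariant. Let $P=\cInd_K^{G(F)}\OO$, and let $u\in\End P$ be right convolution by $f$, so that $\hs(P,u)=f$. By (F2), $\Phi_\OO P$ is compact, so we may define
\[
f'=\hs(\Phi_\OO P,\Phi_\OO u)
\]
in the cocenter of $C_c(G_b(F),\OO)$. Also by (F2),
\[
R\Hom_{G_b(F)}(\Phi_\OO P\otimes_\OO\Ql,\rho)=R\Gamma(G,b,\mu)[\rho]^K,
\]
with $u$ acting as $f$. Hence \eqref{EqHS} gives
\begin{equation}\label{EqAdjoint}
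\tr\bigl(f\mid\Mant_{b,\mu}(\rho)\bigr)=\tr\rho(f').
\end{equation}

Now reduce modulo $\ell^n$. By Lemmas \ref{LemHS} and \ref{LemComposition}, the reduction of $f'$ is
\[
\Tr(\Phi\circ P_\Lambda,\Phi u)(1)=\Tr(\Phi)\bigl(\Tr(P_\Lambda,u)(1)\bigr)=\Tr(\Phi)(f).
\]
By Proposition \ref{ProTransfer}, the element $f''=f'-\sum_\lambda m(\lambda)f_\lambda$ of the cocenter is therefore divisible by every power of $\ell$.

With our normalization of measures, each strongly regular orbital integral is an $\OO$-valued linear form on this cocenter. Indeed, it is a finite sum of values of the function, weighted by volumes of orbits of a pro-$p$ open subgroup, and these volumes are powers of $p$. Since $\bigcap_n\ell^n\OO=0$, all such orbital integrals of $f''$ vanish. The Weyl integration formula gives $\tr\rho(f'')=0$.

Combining this with \eqref{EqAdjoint} and \eqref{EqWeyl}, and using $D(j_\lambda t)=D(t)$, we obtain
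\[
\int_\Omega|D(t)|\,\Theta_{\Mant_{b,\mu}(\rho)}(t)\,dt=\sum_\lambda m(\lambda)\int_\Omega|D(t)|\,\Theta_\rho(j_\lambda t)\,dt.
\]
Divide by $\int_\Omega|D(t)|\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Theorem \ref{ThmCharacter} and Proposition \ref{ProEndoscopy} show that the character of $\mathrm{err}$ vanishes at elliptic elements.

Now assume the two supercuspidality hypotheses. By (F4), excursion operators act on $T_\mu^\vee i_{b*}\rho$ by the scalars attached to $\varphi_\rho$. So every irreducible subquotient $\pi$ of the cohomology of $R\Gamma(G,b,\mu)[\rho]=i_1^*T_\mu^\vee i_{b*}\rho$ has $\varphi_\pi=\varphi_\rho$. This parameter factors through no proper Levi subgroup, so $\pi$ is supercuspidal, again by (F4). Thus $\mathrm{err}=\sum n_i\pi_i$ for distinct supercuspidal representations $\pi_i$.

The elliptic set is stable under the center of $G(F)$. By linear independence of central characters, the part of $\sum n_i\Theta_{\pi_i}$ with any one central character vanishes on that set. After an unramified twist, that central character is unitary. The characters of supercuspidal representations with a fixed unitary central character are orthonormal for the elliptic inner product \cite[Theorem 3]{Clo}. Hence every $n_i$ is zero.
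\end{proof}

\end{document}
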